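\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark-final}{Final remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Iso}{Iso}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CNJ}{C_{\mathrm{NJ}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

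\begin{document}
\title[Subspaces of almost transitive superreflexive spaces]{On Banach spaces which embed into almost transitive superreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lusky, every separable Banach space embeds into an almost transitive one. We show that the superreflexive version of this theorem is false, even for isomorphic embeddings. To do so, we prove that almost transitive superreflexive spaces satisfy an inequality for pairs of conditional expectations, which we call the gap property. It is obtained by using isometries to carry an almost extremal random vector to prescribed points. We then construct an $\ell_2$-sum of finite-dimensional spaces, with von Neumann-Jordan constant as close to one as desired, which fails the gap property in every equivalent norm. This superreflexive space does not embed into any convex-transitive space which is Asplund or has the Radon-Nikod\'ym property. In particular, it is contained in no reflexive transitive space.
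\end{abstract}


\maketitle

\thispagestyle{plain}

\section{Introduction}

Let $X$ be a Banach space and let $\Iso(X)$ be its group of surjective linear isometries, acting on the unit sphere $S_X$. The space $X$ is \emph{transitive} if this action has only one orbit, \emph{almost transitive} if the orbits are dense in $S_X$, and \emph{convex-transitive} if the closed convex hull of each orbit is the unit ball. Hilbert spaces are transitive. The spaces $L_p[0,1]$ with $1\leq p<\infty$ are almost transitive, and their ultrapowers are transitive. These notions originate in the rotation problem of S.~Mazur \cite{Banach}, which asks whether a separable transitive space must be a Hilbert space. The surveys \cite{BR2002,CFR} contain a detailed account of the subject.

On its own, almost transitivity puts no restriction on the subspaces of a space. W.~Lusky \cite{Lusky} proved that each separable Banach space is one-complemented in a separable almost transitive space, and separability can be removed \cite[Theorem~2.14]{BR2002}. The superreflexive almost transitive spaces form a much more rigid class. C.~Finet \cite{Finet} showed that they are uniformly convex and uniformly smooth, and this class contains every convex-transitive space which is Asplund or has the Radon-Nikod\'ym property \cite{BR1999,BR2001,Cabello}. R.~Deville, G.~Godefroy, and V.~Zizler asked whether every superreflexive space can be renormed so as to belong to it \cite[Problem~IV.2 and the remark following it]{DGZ}. V.~Ferenczi and C.~Rosendal \cite{FR} gave a counterexample. Later, S.~J.~Dilworth and B.~Randrianantoanina \cite{DR} showed that $\ell_p$ is another one for $1<p<\infty$, $p\neq2$, and J.~Wu \cite[Theorem~6.5]{Wu} has recently shown that an asymptotically Hilbertian space with an almost transitive renorming is isomorphic to a Hilbert space.

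Those results concern the given space and do not prevent it from lying inside a larger one: $\ell_p$ is one-complemented in $L_p[0,1]$. They leave the embedding form of the problem of Deville, Godefroy, and Zizler, which is also the superreflexive form of Lusky's theorem:
\begin{quote}
{\slshape Is every superreflexive Banach space isomorphic to a subspace of an almost transitive superreflexive Banach space?}
\end{quote}
As far as we know, this question has remained open, and no isomorphic restriction on such subspaces was known apart from superreflexivity itself.

In this paper we answer the question in the negative (Theorem~\ref{thm:main}). The counterexample is an $\ell_2$-sum of finite-dimensional spaces. It satisfies the parallelogram law up to a factor $1+\eps$, and it has type $p$ for all $p<2$ and cotype $q$ for all $q>2$. Nevertheless, it is not even crudely finitely representable in an almost transitive superreflexive space.

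One step in our proof resembles an argument of F.~Cabello S\'anchez, S.~Dantas, V.~Kadets, S.~K.~Kim, H.~J.~Lee, and M.~Mart\'{\i}n \cite[Propositions~2.1 and~2.12]{CDKKLM}. In their work, a Bishop-Phelps-Bollob\'as theorem provides an operator attaining its norm at a point that one cannot choose. The homogeneity of the space then moves the attainment to a prescribed point, with estimates that do not depend on the point, and the resulting pointwise property restricts the geometry of the space. We work with a functional of random vectors. This functional is almost minimized by a random vector with some mean, and hence by random vectors with any mean in a dense set (Proposition~\ref{prop:pointwise}). Comparing two ways of conditioning gives an inequality, the \emph{gap property} (Definition~\ref{def:gap}), which passes to all subspaces and has a consequence which is invariant under renorming. Extremal problems over random vectors with a given mean are familiar from G.~Pisier's renorming theorem \cite{Pisier}, and the use of almost transitivity to spread an optimal estimate over the sphere already appears in \cite{Finet}.

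The counterexample is built on finite quotients of free groups. We use the positive definiteness of the exponentials of tree metrics \cite{Haagerup,Schoenberg} and the familiar fact that small subsets of graphs of large girth behave like subsets of trees (see, for instance, \cite{Willett}). The norms are weighted sums of seminorms at many scales, in the spirit of the real interpolation constructions of \cite{PisierXu}. A superreflexive space with a different pathology is announced in \cite{Sphere}; we do not use that work and have not compared its methods with ours.

We finish with some consequences for convex-transitive spaces, quotients, asymptotically transitive spaces, and complex spaces.

\subsection*{Notation and terminology}
Banach spaces are real, except in Remark~\ref{rem:complex}. The \emph{von Neumann-Jordan constant} $\CNJ(X)$ is the least $C$ such that
\[
\|x+y\|^2+\|x-y\|^2\leq 2C\bigl(\|x\|^2+\|y\|^2\bigr)\qquad(x,y\in X).
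\]
If $\CNJ(X)<2$, then $X$ is uniformly non-square and so it is superreflexive \cite{James}; see also \cite{KT}. A space $Z$ is \emph{crudely finitely representable} in $X$ if there is $M\geq1$ such that each finite-dimensional subspace of $Z$ is $M$-isomorphic to a subspace of $X$.

A \emph{random vector} is a function $Y$ from a finite probability space into a Banach space. Its mean is $\E Y$, and $\|Y\|_2=(\E\|Y\|^2)^{1/2}$. If $\cA$ is a partition of the probability space, $\E_\cA$ is the associated conditional expectation. Finite groups carry their uniform probability.

A \emph{kernel} on a set $V$ is a symmetric function $K\colon V\times V\longrightarrow\R$, and $I$ is the identity kernel. For a finite set $W\subseteq V$ and $c\in\R^W$, we write
\[
K[c]=\sum_{w,w'\in W}c_wc_{w'}K(w,w')\qquad\text{and}\qquad |c|^2=I[c].
\]
We say that $K\succeq K'$ on $W$ if $K[c]\geq K'[c]$ for all $c\in\R^W$, and that $K$ is \emph{positive} if $K\succeq0$ on every finite set. Products, quotients, and exponentials of kernels are taken entrywise. By Schur's theorem, products of positive kernels are positive. A function $\varphi$ on a group with $\varphi(\gamma^{-1})=\varphi(\gamma)$ is identified with the kernel $(w,v)\longmapsto\varphi(w^{-1}v)$.

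\section{Almost transitivity and the gap property}

In this section we define the gap property, collect the facts about almost transitive spaces that we need, and prove that the superreflexive ones have this property.

\subsection{The gap property}
Let $\cA$ and $\cB$ be two partitions of a finite probability space, and let $y$ be a $\cB$-measurable random vector in a Hilbert space. If $\E_\cB\E_\cA y=\lambda y$, then $\|\E_\cA y\|_2^2=\lambda\|y\|_2^2$. So the first of the two conditional expectations already accounts for a fixed proportion of the total loss of norm. We ask for a stable form of this behaviour.

\begin{definition}\label{def:gap}
A Banach space $X$ has the \emph{gap property} with constant $C$ if
\begin{equation}\label{eq:gap}
(1-\lambda)\|y\|_2\leq C\Bigl(\|y\|_2-\|\E_\cA y\|_2+\|\E_\cB\E_\cA y-\lambda y\|_2\Bigr)
\end{equation}
whenever $\cA$ and $\cB$ are partitions of a finite probability space, $y$ is a $\cB$-measurable random vector in $X$, and $0\leq\lambda\leq1$.
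\end{definition}

Subspaces clearly inherit this property. The term $\|y\|_2-\|\E_\cA y\|_2$ is sensitive to renormings, but in the following situation it is bounded by a term which is not. Given a finite group $G$, an array $(s_{ij})_{i,j=1}^D$ of elements of $G$, and a function $f$ from $G$ into a Banach space, we put
\begin{equation}\label{eq:PS}
Pf(v)=\frac1{D^2}\sum_{i,j=1}^Df(vs_{ij}),\qquad
Sf(v)=\frac1{D^3}\sum_{i,j,j'=1}^Df\bigl(vs_{ij}^{-1}s_{ij'}\bigr)\qquad(v\in G).
\end{equation}

\begin{lemma}\label{lem:isomorphic}
Let $X$ have the gap property with constant $C$, and let $E$ be $M$-isomorphic to a subspace of $X$. Then, for all $G$ and $(s_{ij})$ as above, every $f\colon G\longrightarrow E$, and every $\lambda\in[0,1]$,
\[
(1-\lambda)\|f\|_2\leq CM\bigl(\|f-Pf\|_2+\|Sf-\lambda f\|_2\bigr).
\]
\end{lemma}

\begin{proof}
Since $P$ and $S$ commute with linear maps of the range space, we may suppose that $E=X$ and $M=1$. On $\Omega=G\times\{1,\ldots,D\}^2$ with the uniform probability, consider $y(u,i,j)=f(us_{ij})$. Let $\cA$ be the partition according to the value of $(u,i)$, and let $\cB$ be the partition according to the value of $v=us_{ij}$. The variable $v$ is uniformly distributed and independent of $(i,j)$, and
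\[
\E_\cA y(u,i,j)=\frac1D\sum_{j'=1}^Df(us_{ij'})=\frac1D\sum_{j'=1}^Df\bigl(vs_{ij}^{-1}s_{ij'}\bigr).
\]
Therefore, $\|y\|_2=\|f\|_2$ and $\E_\cB\E_\cA y=Sf(v)$. Averaging $\E_\cA y$ over $i$ with $u$ fixed gives $Pf(u)$, so $\|\E_\cA y\|_2\geq\|Pf\|_2$. Hence $\|y\|_2-\|\E_\cA y\|_2\leq\|f-Pf\|_2$, and \eqref{eq:gap} gives the result.
\end{proof}

\subsection{Some known results on almost transitive spaces}
We will use the following facts.

\begin{proposition}[\textrm{\cite{BR1999,BR2001,Cabello,Finet}}]\label{prop:known}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] If $X$ is almost transitive and superreflexive, then $X$ is uniformly convex and uniformly smooth, and $X^*$ is almost transitive.
\item[(b)] If $X$ is convex-transitive, and it is Asplund or has the Radon-Nikod\'ym property, then $X$ is almost transitive and superreflexive.
\end{enumerate}
\end{proposition}

We also need M.~M.~Day's theorem that $L_2([0,1],X)$ is uniformly convex whenever $X$ is \cite{Day}.

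\subsection{Extremal pairs at prescribed points}
A \emph{norming pair} is a pair $(Y,Y^*)$ of random vectors in $X$ and $X^*$, defined on the same finite probability space, such that $\|Y^*\|=\|Y\|$ and $\langle Y^*,Y\rangle=\|Y\|^2$ at every point. For $\beta>1$, we consider the functional
\[
\Phi_\beta(Y,Y^*)=\langle\E Y^*,\E Y\rangle+\beta\|Y\|_2^2.
\]
The point of the next result is that the same number $\kappa$ appears in both assertions.

\begin{proposition}\label{prop:pointwise}
Let $X\neq\{0\}$ be an almost transitive superreflexive Banach space. Then there are $\beta\geq2$ and $\kappa\geq1$ with the following properties.
\begin{enumerate}
\item[(a)] Every norming pair satisfies $\Phi_\beta(Y,Y^*)\geq\kappa\|\E Y\|^2$.
\item[(b)] For each $\eta\in(0,1)$, there is a dense set $X_\eta\subseteq X$ such that every $y\in X_\eta$ admits a norming pair $(Y,Y^*)$ with
\[
\E Y=y,\qquad \Phi_\beta(Y,Y^*)\leq(\kappa+\eta)\|y\|^2,\qquad
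\|\E Y^*\|\leq2\|y\|,\qquad\langle\E Y^*,y\rangle\geq\tfrac34\|y\|^2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:known}.a and Day's theorem, $L_2([0,1],X)$ is uniformly convex. If $\|\E Y\|=1$, then the midpoint of $Y$ and the constant $\E Y$ has norm at least one in this space. So there is $\tau\in(0,1)$ such that
\begin{equation}\label{eq:concentration}
\|\E Y\|=1\ \text{ and }\ \|Y\|_2\leq1+\tau\qquad\Longrightarrow\qquad\|Y-\E Y\|_2\leq\tfrac14.
\end{equation}
Take $\beta\geq2$ with $(\beta+2)/(\beta-1)\leq(1+\tau)^2$, and let $\kappa$ be the infimum of $\Phi_\beta$ over all norming pairs with $\|\E Y\|=1$. As $|\langle\E Y^*,\E Y\rangle|\leq\|Y\|_2^2$, every norming pair satisfies
\begin{equation}\label{eq:coercive}
\Phi_\beta(Y,Y^*)\geq(\beta-1)\|Y\|_2^2.
\end{equation}
This estimate and the constant pairs show that $\beta-1\leq\kappa\leq\beta+1$. Assertion (a) follows by homogeneity if $\E Y\neq0$, and from \eqref{eq:coercive} otherwise.

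To get (b), pick a norming pair $(Y_0,Y_0^*)$ such that $y_0=\E Y_0$ has norm one and $\Phi_\beta(Y_0,Y_0^*)\leq\kappa+\eta\leq\beta+2$. By \eqref{eq:coercive}, the number $\sigma=\|Y_0\|_2$ lies in $[1,1+\tau]$. Thus $\|\E Y_0^*\|\leq2$ and, by \eqref{eq:concentration},
\[
\langle\E Y_0^*,y_0\rangle=\sigma^2-\E\langle Y_0^*,Y_0-y_0\rangle\geq\sigma^2-\frac\sigma4\geq\frac34.
\]
So the point $y_0$ admits a pair as required. We now move it. The set
\[
X_\eta=\{rTy_0\colon r\geq0,\ T\in\Iso(X)\}
\]
is dense by almost transitivity, and the norming pair $\bigl(rTY_0,\,r(T^{-1})^*Y_0^*\bigr)$ works for $y=rTy_0$.
\end{proof}

\subsection{From extremal pairs to the gap property}

\begin{theorem}\label{thm:gap}
Every almost transitive superreflexive Banach space has the gap property.
\end{theorem}

\begin{proof}
Let $X\neq\{0\}$ be such a space and let $\beta$ and $\kappa$ be as in Proposition~\ref{prop:pointwise}. Fix partitions $\cA$, $\cB$ of a finite probability space $\Omega$ without null points, $\lambda\in[0,1]$, and $\eta\in(0,1)$. Let $y$ be a $\cB$-measurable random vector with values in $X_\eta$, and write $x=\E_\cA y$.

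For each value of $y$, choose a norming pair as in Proposition~\ref{prop:pointwise}.b. Taking a product, we may realize these finitely many pairs on one finite probability space $\Omega'$. This gives a norming pair $(Y,Y^*)$ on $\Omega\times\Omega'$ such that the mean of $Y(\omega,\cdot)$ is $y(\omega)$. Let $y^*(\omega)$ be the mean of $Y^*(\omega,\cdot)$. Then $y^*$ is $\cB$-measurable, and
\begin{equation}\label{eq:field}
\|y^*\|\leq2\|y\|,\qquad\langle y^*,y\rangle\geq\tfrac34\|y\|^2
\end{equation}
at every point of $\Omega$. Averaging the upper estimates for $\Phi_\beta$ over $\Omega$, we get
\begin{equation}\label{eq:upper}
\E\langle y^*,y\rangle+\beta\|Y\|_2^2\leq(\kappa+\eta)\|y\|_2^2.
\end{equation}

Next, for each $A\in\cA$, the restriction of $(Y,Y^*)$ to $A\times\Omega'$, with the conditional probability, is a norming pair. Its means are the values of $x$ and $\E_\cA y^*$ on $A$. We apply Proposition~\ref{prop:pointwise}.a to these pairs and average over $A$. Since $x$ is $\cA$-measurable, we obtain
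\begin{equation}\label{eq:lower}
\E\langle y^*,x\rangle+\beta\|Y\|_2^2\geq\kappa\|x\|_2^2.
\end{equation}
Subtracting \eqref{eq:lower} from \eqref{eq:upper} and using that $\|x\|_2\leq\|y\|_2$,
\[
\E\langle y^*,y-x\rangle\leq2\kappa\|y\|_2\bigl(\|y\|_2-\|x\|_2\bigr)+\eta\|y\|_2^2.
\]
On the other hand, the $\cB$-measurability of $y^*$ and \eqref{eq:field} give
\begin{align*}
\E\langle y^*,y-x\rangle&=(1-\lambda)\E\langle y^*,y\rangle-\E\langle y^*,\E_\cB x-\lambda y\rangle\\
&\geq\tfrac34(1-\lambda)\|y\|_2^2-2\|y\|_2\|\E_\cB x-\lambda y\|_2.
\end{align*}
Consequently,
\[
\tfrac34(1-\lambda)\|y\|_2\leq2\kappa\bigl(\|y\|_2-\|\E_\cA y\|_2\bigr)+2\|\E_\cB\E_\cA y-\lambda y\|_2+\eta\|y\|_2.
\]
Both sides are continuous in $y$ and $X_\eta$ is dense, so this holds for every $\cB$-measurable random vector in $X$. Letting $\eta\to0$ gives \eqref{eq:gap} with $C=3\kappa$.
\end{proof}

\section{The counterexample}

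This section is devoted to the proof of the main result.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is an $\ell_2$-sum $Z$ of a sequence of finite-dimensional spaces such that $\CNJ(Z)\leq1+\eps$ and $Z$ is not crudely finitely representable in any Banach space with the gap property. In particular, $Z$ is a separable superreflexive space which is not isomorphic to a subspace of any almost transitive superreflexive space.
\end{theorem}

In view of Lemma~\ref{lem:isomorphic}, what we need is the following finite-dimensional statement. The essential feature is that $C_\theta$ does not depend on $\Lambda$.

\begin{proposition}\label{prop:blocks}
For every $\theta\in(0,1)$ there is $C_\theta\geq1$ with the following property. Given $\Lambda\geq1$, there are $a\in(0,1/\Lambda]$, a finite group $G$ with an array $(s_{ij})_{i,j=1}^D$, a finite-dimensional space $E$ with $\CNJ(E)\leq4^\theta$, and $f\colon G\longrightarrow E$ such that
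\[
\|f(v)\|\geq\tfrac17,\qquad\|f(v)-Pf(v)\|\leq C_\theta\,a,\qquad\|Sf(v)-e^{-\Lambda a}f(v)\|\leq C_\theta\,a\qquad(v\in G).
\]
\end{proposition}

We fix $\theta\in(0,1)$ and prepare the proof with four lemmas.

\subsection{Norms given by kernels which are positive on small sets}

\begin{lemma}\label{lem:norm}
Let $(M_k)_{k\geq0}$ be kernels on a finite set $V$ such that $M_k\succeq M_{k+1}$ and $M_k\succeq I$ on every $W\subseteq V$ with $|W|\leq2^k$. For such a set $W$ and $\varphi\in\R^V$, put
\[
Q_{k,W}(\varphi)=\sup_{c\in\R^W}\Bigl(2\sum_{w\in W}c_w\varphi(w)-M_k[c]\Bigr),\qquad
N_k(\varphi)=\max_{|W|\leq2^k}Q_{k,W}(\varphi).
\]
Then each $N_k^{1/2}$ is a seminorm,
\begin{equation}\label{eq:trivial}
N_k(\varphi)\leq\max_{|W|\leq2^k}\sum_{w\in W}\varphi(w)^2,
\end{equation}
and the formula $\|\varphi\|^2=\sum_{k\geq0}4^{-\theta k}N_k(\varphi)$ defines a norm on $\R^V$ whose von Neumann-Jordan constant is at most $4^\theta$.
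\end{lemma}

\begin{proof}
The matrix of $M_k$ on $W$ dominates the identity, and $Q_{k,W}$ is the quadratic form of its inverse. This gives the first assertion, \eqref{eq:trivial}, and the convergence of the series. As $N_0(\varphi)=\max_v\varphi(v)^2/M_0(v,v)$, we do get a norm.

If $W\subseteq W'$, $|W|\leq2^k$, and $|W'|\leq2^{k+1}$, then $Q_{k,W}\leq Q_{k+1,W}\leq Q_{k+1,W'}$. Given $\varphi,\psi\in\R^V$, let $W'$ be the union of two sets at which $N_k(\varphi+\psi)$ and $N_k(\varphi-\psi)$ are attained. The parallelogram law for $Q_{k+1,W'}$ yields
\begin{align*}
N_k(\varphi+\psi)+N_k(\varphi-\psi)&\leq Q_{k+1,W'}(\varphi+\psi)+Q_{k+1,W'}(\varphi-\psi)\\
&\leq2N_{k+1}(\varphi)+2N_{k+1}(\psi).
\end{align*}
It remains to multiply by $4^{-\theta k}$ and sum over $k$.
\end{proof}

Note that $Q_{k,W}(\varphi)\leq B^2$ as soon as $\bigl|\sum_{w\in W}c_w\varphi(w)\bigr|\leq B\,M_k[c]^{1/2}$ for all $c\in\R^W$. The next lemma will supply estimates of this kind. We write
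\[
\omega=\Bigl(1-\frac\theta2\Bigr)\frac\pi2,\qquad\Sigma=\{\zeta\in\C\setminus\{0\}\colon|\arg\zeta|\leq\omega\},\qquad
\|H\|_\Sigma=\sup_{\zeta\in\Sigma}e^{|\zeta|}|H(\zeta)|.
\]

\begin{lemma}\label{lem:mellin}
Let $L$ be a positive kernel on a finite set $A$, equal to one on the diagonal. Let $d\geq0$ be a kernel on $A$, vanishing on the diagonal, such that $e^{-\alpha d}$ is positive for every $\alpha\geq0$. Let $H$ be holomorphic on the open right half-plane with $\|H\|_\Sigma<\infty$. If $v\in A$, $W\subseteq A$, $|W|\leq m$, and $c\in\R^W$, then
\[
\Bigl|\sum_{w\in W}c_wL(w,v)H\bigl(1+d(w,v)\bigr)\Bigr|\leq\frac{\|H\|_\Sigma}{\theta}\,m^{\theta/2}\Bigl(\frac{L}{1+d}[c]+|c|^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The kernels $L_\alpha=Le^{-\alpha d}$ are positive and equal to one on the diagonal, and $L/(1+d)=\int_0^\infty e^{-\alpha}L_\alpha\,d\alpha$ is positive too. Write
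\[
\Delta=\Bigl(\frac L{1+d}[c]+|c|^2\Bigr)^{1/2},\qquad
F(t)=\sum_{w\in W}c_wL(w,v)\bigl(1+d(w,v)\bigr)^{-1-it}\qquad(t\in\R).
\]
Since $|L|\leq1$, we have $|F(t)|\leq\sqrt m\,\Delta$. For a second estimate, we use the formula $\Gamma(1+it)r^{-1-it}=\int_0^\infty e^{-\alpha r}\alpha^{it}\,d\alpha$, the Cauchy-Schwarz inequality for $L_\alpha$, and Jensen's inequality:
\[
|\Gamma(1+it)F(t)|\leq\int_0^\infty e^{-\alpha}\Bigl|\sum_{w\in W}c_wL_\alpha(w,v)\Bigr|\,d\alpha
\leq\int_0^\infty e^{-\alpha}L_\alpha[c]^{1/2}\,d\alpha\leq\Delta.
\]
As $|\Gamma(1+it)|^2=\pi t/\sinh(\pi t)\geq e^{-\pi|t|}$, this gives $|F(t)|\leq e^{\pi|t|/2}\Delta$. A geometric mean of the two estimates is
\begin{equation}\label{eq:F}
|F(t)|\leq m^{\theta/2}e^{(1-\theta)\pi|t|/2}\Delta.
\end{equation}

Now consider $\psi(t)=\frac1{2\pi}\int_0^\infty H(r)r^{it}\,dr$. By Cauchy's theorem, we may rotate the ray of integration to $\arg\zeta=\omega$ if $t\geq0$ and to $\arg\zeta=-\omega$ if $t<0$. This shows that $|\psi(t)|\leq\frac1{2\pi}\|H\|_\Sigma\,e^{-\omega|t|}$. Fourier inversion for the continuous integrable function $s\longmapsto e^sH(e^s)$ gives $H(r)=\int_\R\psi(t)r^{-1-it}\,dt$ for $r>0$. Therefore, the sum in the statement equals $\int_\R\psi(t)F(t)\,dt$. By \eqref{eq:F}, its modulus is at most
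\[
\frac{\|H\|_\Sigma}{2\pi}\,m^{\theta/2}\Delta\int_\R e^{-\theta\pi|t|/4}\,dt=\frac{4}{\pi^2\theta}\|H\|_\Sigma\,m^{\theta/2}\Delta.\qedhere
\]
\end{proof}

\subsection{Kernels on free groups and on their finite quotients}
Let $\F$ be the free group on the generators $s_{ij}$, $1\leq i,j\leq D$, and let $|\gamma|$ be the word length of $\gamma\in\F$. A \emph{turn} of $\gamma$ is a pair of consecutive letters of its reduced word of the form $s_{ij}^{-1}s_{ij'}$, with the same first index $i$. We write $\nu(\gamma)$ for the number of turns, and
\[
\ell(\gamma)=|\gamma|-\nu(\gamma).
\]
Both functions are invariant under inversion. Two turns cannot overlap, so $\ell(\gamma)\geq|\gamma|/2$.

\begin{lemma}\label{lem:free}
The following assertions hold.
\begin{enumerate}
\item[(a)] The kernels $e^{-\alpha|\cdot|}$ and $e^{-\alpha\ell}$ are positive on $\F$ for every $\alpha\geq0$.
\item[(b)] Given a finite set $A\subseteq\F$ and $b>0$, there is a positive kernel $L$ on $A$, equal to one on the diagonal, such that $|L(w,v)-e^{-b\nu(w^{-1}v)}|\leq2|A|b$ for all $w,v\in A$.
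\item[(c)] Suppose that $\gamma$ is the identity or that the first index of its last letter is not $i$. Then, for all $j$ and all $j'\neq j$,
\[
\nu(\gamma s_{ij})=\nu(\gamma),\qquad\nu\bigl(\gamma s_{ij}^{-1}s_{ij'}\bigr)=\nu(\gamma)+1,\qquad
\ell(\gamma s_{ij})=\ell\bigl(\gamma s_{ij}^{-1}s_{ij'}\bigr)=\ell(\gamma)+1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given finitely many partitions of a finite set into two parts, let $d(w,v)$ be the number of them which separate $w$ from $v$. Then $d(w,v)$ is the squared Euclidean distance between two vectors of zeros and ones, so $e^{-\alpha d}$ is positive for every $\alpha\geq0$ \cite{Schoenberg}. This applies to the distance of a tree, using the partitions given by its edges.

(a) The number $|w^{-1}v|$ is the distance in the Cayley tree of $\F$, in which $u$ is joined to each $us_{ij}$. For $\ell$, consider the graph with vertex set $\F\sqcup(\F\times\{1,\ldots,D\})$ in which $(u,i)$ is joined to $u,us_{i1},\ldots,us_{iD}$. It is a tree, since contracting the edges between $u$ and $(u,i)$ gives the Cayley tree. Replace each edge $\{u,us_{ij}\}$ of the Cayley geodesic from $w$ to $v$ by the two edges through $(u,i)$. The resulting path backtracks exactly at the turns, where it reads
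\[
us_{ij},\quad(u,i),\quad u,\quad(u,i),\quad us_{ij'}.
\]
Deleting the two middle edges at each turn leaves a path without backtracking, because $j\neq j'$. So the distance from $w$ to $v$ in this tree is $2\ell(w^{-1}v)$.

(b) The number $\nu(w^{-1}v)$ counts the interior vertices $u$ of the Cayley geodesic from $w$ to $v$ whose two neighbours on the geodesic have the form $us_{ij}$ and $us_{ij'}$. Let $\mathcal T$ be the subtree of the Cayley tree spanned by $A$. Call a vertex of $\mathcal T$ \emph{ordinary} if it is not in $A$ and has degree two in $\mathcal T$. The leaves of $\mathcal T$ belong to $A$, so at most $|A|$ vertices have degree greater than two, and at most $2|A|$ vertices are not ordinary.

Let $O$ be the set of ordinary vertices $u$ whose two neighbours in $\mathcal T$ have the form $us_{ij}$ and $us_{ij'}$. For $w,v\in A$, let $\tilde\nu(w,v)$ be the number of vertices of $O$ on the geodesic from $w$ to $v$. Then
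\[
0\leq\nu(w^{-1}v)-\tilde\nu(w,v)\leq2|A|.
\]
Removing a vertex of $O$ splits $A$ into two parts, and $\tilde\nu(w,v)$ counts how many of these partitions separate $w$ from $v$. Hence $L=e^{-b\tilde\nu}$ has the required properties.

(c) Appending $s_{ij}$ or $s_{ij}^{-1}s_{ij'}$ to the reduced word of $\gamma$ gives a reduced word with no turn at the junction.
\end{proof}

For $\varphi\colon\F\longrightarrow\R$ and $R\in\N$, let $\varphi_R$ be the function which equals $\varphi$ on $\{|\gamma|\leq R\}$ and vanishes elsewhere. If $q\colon\F\longrightarrow G$ is a quotient homomorphism which is injective on this ball, we define $\varphi^G\colon G\longrightarrow\R$ by $\varphi^G(q(\gamma))=\varphi(\gamma)$ for $|\gamma|\leq R$, and $\varphi^G=0$ elsewhere.

\begin{lemma}\label{lem:lift}
Given $n,R\in\N$, there is a finite quotient $q\colon\F\longrightarrow G$, injective on $\{|\gamma|\leq R\}$, with the following properties.
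\begin{enumerate}
\item[(a)] For each $A\subseteq G$ with $|A|\leq n$, there is an injection $\iota\colon A\longrightarrow\F$ such that $\varphi^G(w^{-1}v)=\varphi_R\bigl(\iota(w)^{-1}\iota(v)\bigr)$ for all $w,v\in A$ and all $\varphi$.
\item[(b)] For each $u\in G$, there is $\gamma\in\F$ such that $\varphi^G(u\,q(\sigma))=\varphi_R(\gamma\sigma)$ for all $\sigma\in\F$ with $|\sigma|\leq2$ and all $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\F$ is residually finite, there is a finite quotient $q\colon\F\longrightarrow G$ whose kernel contains no nontrivial element of length at most $2nR+4$.

(a) Join $w,v\in A$ if $w^{-1}v$ has a representative of length at most $R$. In each connected component of this graph, fix a point $w_0$ and, for each $w$ in the component, choose a representative $\gamma_w$ of $w_0^{-1}w$ of length at most $(n-1)R$. Put $\iota(w)=t\gamma_w$, where $t\in\F$ depends only on the component and is chosen so that the images of different components are at distance greater than $R$. If $w$ and $v$ lie in different components, both sides of the desired equality vanish. If they lie in the same one, then $\gamma_w^{-1}\gamma_v$ represents $w^{-1}v$ and has length at most $2(n-1)R$. So it coincides with any representative of length at most $R$, and the equality follows.

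(b) Let $\gamma$ be a shortest representative of $u$. If $|\gamma|>R+2$, both sides vanish. Otherwise, $\gamma\sigma$ is a representative of $u\,q(\sigma)$ of length at most $R+4$, and it coincides with any representative of length at most $R$.
\end{proof}

\subsection{The construction}
The vectors $f(v)$ will be the translates of the function $e^{-b\nu}$, where $b=\Lambda a$, multiplied by a cut-off in $\ell$ which varies at the slower rate $a$. We estimate them in three ranges. On small sets, $e^{-b\nu}$ is almost positive, and we get a bound independent of $\Lambda$. On larger sets we write $e^{-b\nu}=e^{-b|\cdot|}e^{b\ell}$ and let the cut-off absorb the second factor; the bound then depends on $\Lambda$, but not on $a$ or $D$. On the largest sets we only use square summability. The parameters are chosen so that the weights $4^{-\theta k}$ make the last two ranges harmless.

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
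\emph{Step 1. The cut-off.} Fix $p>1$, depending only on $\theta$, such that $p\omega<\pi/2$. For $0<a\leq1$, consider the functions
\[
g(\zeta)=\exp(-\zeta^p),\qquad h(\zeta)=\frac{g(\zeta)-g(\zeta+a)}a
\]
on the right half-plane. If $\zeta\in\Sigma$ and $0\leq t\leq1$, then $\zeta+t\in\Sigma$ and $|\zeta|\leq|\zeta+t|\leq|\zeta|+1$. Writing $h$ as an average of values of $-g'$, we get
\begin{equation}\label{eq:decay}
|H(\zeta)|\leq p(1+|\zeta|)^{p-1}\exp\bigl(-|\zeta|^p\cos(p\omega)\bigr)\qquad\bigl(\zeta\in\Sigma,\ H\in\{g,h\}\bigr).
\end{equation}
For $t\geq0$, put
\[
\rho(t)=\sup_{r\geq0}\,p(1+r)^{p-1}\exp\bigl((1+t)r-r^p\cos(p\omega)\bigr),\qquad B(t)=\frac{4\rho(t)^2}{\theta^2}.
\]
These numbers are finite and depend only on $t$ and $\theta$. Moreover, $\rho(t)\geq\rho(0)\geq1$, and the functions $H_t(\zeta)=e^{t(\zeta-1)}H(\zeta)$ satisfy $\|H_t\|_\Sigma\leq\rho(t)$ for $H\in\{g,h\}$.
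\smallskip

\noindent\emph{Step 2. The parameters.} Given $\Lambda\geq1$, we make the following choices, in this order.
\begin{enumerate}
\item[(i)] Take $k_0\in\N$ with $B(\Lambda)\sum_{k>k_0}2^{-\theta k}\leq1$. Put $b=2^{-2k_0-3}$ and $a=b/\Lambda$.
\item[(ii)] Take $k_1>k_0$ with $B(\Lambda)\sum_{k>k_1}2^{-\theta k}\leq a^2$.
\item[(iii)] Take $D\in\N$ with $25\cdot2^{k_1+1}\leq a^2D^2$.
\end{enumerate}
On the free group $\F$ with $D^2$ generators, define
\[
K_0=\frac{e^{-b\nu}}{1+a\ell},\qquad K_1=\frac{e^{-b|\cdot|}}{1+a\ell},\qquad
z_H=e^{-b\nu}H(1+a\ell)\qquad\bigl(H\in\{g,h\}\bigr).
\]
Since $\nu=|\cdot|-\ell$ and $b=\Lambda a$, we also have
\begin{equation}\label{eq:second}
z_H=e^{-b|\cdot|}H_\Lambda(1+a\ell).
\end{equation}
These four functions vanish at infinity, because $\ell\geq|\cdot|/2$. Balls of $\F$ grow only exponentially and $p>1$, so \eqref{eq:decay} shows that $B_*=\sum_{\gamma\in\F}\bigl(z_g(\gamma)^2+z_h(\gamma)^2\bigr)$ is finite.
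\begin{enumerate}
\item[(iv)] Take $k_2>k_1$ with $B_*\sum_{k>k_2}4^{-\theta k}\leq a^2$. Put $\eta=\min\{1/D,\,2^{-k_2-1}\}$.
\item[(v)] Take $R\in\N$ such that $|\varphi-\varphi_R|\leq\eta$ for $\varphi\in\{K_0,K_1,z_g,z_h\}$.
\item[(vi)] Let $G$ be given by Lemma~\ref{lem:lift} for this $R$ and $n=2^{k_2+1}$.
\end{enumerate}
We keep the name $s_{ij}$ for the images of the generators in $G$. For $v\in G$ and $H\in\{g,h\}$, define $f_H(v)\in\R^G$ by
\[
f_H(v)(w)=z_H^G(w^{-1}v)\qquad(w\in G),
\]
and consider the following kernels on $G$:
\[
M_k=\begin{cases}
I+(K_1^G+I)+(K_0^G+I)&\text{if }0\leq k\leq k_0,\\
I+(K_1^G+I)&\text{if }k_0<k\leq k_2,\\
I&\text{if }k>k_2.
\end{cases}
\]

\noindent\emph{Step 3. The kernels $M_k$ satisfy the hypotheses of Lemma~\ref{lem:norm} and, for $v\in G$ and $H\in\{g,h\}$,}
\begin{equation}\label{eq:ranges}
N_k\bigl(f_H(v)\bigr)\leq\begin{cases}
B(0)\,2^{\theta k}&\text{if }k\leq k_0,\\
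B(\Lambda)\,2^{\theta k}&\text{if }k\leq k_2,\\
B_*&\text{for every }k.
\end{cases}
\end{equation}

Let $k\leq k_2$, $m=2^k$, $v\in G$, and $W\subseteq G$ with $|W|\leq m$. The set $A=W\cup\{v\}$ has at most $2m\leq n$ points, so we may identify it with a subset of $\F$ by Lemma~\ref{lem:lift}.a. On $A$, consider the kernels $d=a\ell$ and $L_1=e^{-b|\cdot|}$. By (v) and \eqref{eq:second}, we have on $A\times A$ that
\begin{equation}\label{eq:approx1}
\Bigl|K_1^G-\frac{L_1}{1+d}\Bigr|\leq\frac1m,\qquad\bigl|z_H^G-L_1H_\Lambda(1+d)\bigr|\leq\frac1m.
\end{equation}
If $k\leq k_0$, we also take the kernel $L_0$ provided by Lemma~\ref{lem:free}.b. It differs from $e^{-b\nu}$ by at most $4mb\leq1/(2m)$. Since $\eta\leq1/(2m)$ and $|H|\leq\rho(0)$ on $[1,\infty)$, we have on $A\times A$ that
\begin{equation}\label{eq:approx0}
\Bigl|K_0^G-\frac{L_0}{1+d}\Bigr|\leq\frac1m,\qquad\bigl|z_H^G-L_0H(1+d)\bigr|\leq\frac{\rho(0)}m.
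\end{equation}

A kernel whose entries are bounded in modulus by $1/m$ dominates $-I$ on $W$. Hence
\[
K_r^G+I\succeq\frac{L_r}{1+d}\succeq0\qquad\text{on }W
\]
for $r=1$, and also for $r=0$ if $k\leq k_0$. It follows that $M_k\succeq M_{k+1}$ and $M_k\succeq I$ on $W$; for $k>k_2$ these conditions are obvious. It also follows that $M_k\succeq L_r/(1+d)+I$ on $W$ for the same values of $r$.

By Lemma~\ref{lem:free}.a, we may apply Lemma~\ref{lem:mellin} to $L_1$, $d$, and $H_\Lambda$. Together with \eqref{eq:approx1}, it gives for every $c\in\R^W$ that
\[
\Bigl|\sum_{w\in W}c_wf_H(v)(w)\Bigr|\leq\frac{\rho(\Lambda)}\theta m^{\theta/2}M_k[c]^{1/2}+|c|
\leq\frac{2\rho(\Lambda)}\theta m^{\theta/2}M_k[c]^{1/2}.
\]
This is the second estimate in \eqref{eq:ranges}. If $k\leq k_0$, we use $L_0$, $H$, and \eqref{eq:approx0} instead. The error term is then at most $\rho(0)|c|$, and we obtain the same bound with $\rho(0)$ in place of $\rho(\Lambda)$, which is the first estimate. The third one follows from \eqref{eq:trivial}.
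\smallskip

\noindent\emph{Step 4. The space and the function.} Let $E$ be $\R^G$ with the norm of Lemma~\ref{lem:norm}, so that $\CNJ(E)\leq4^\theta$, and let $f=f_g$. As $M_0(v,v)=5$ and $f(v)(v)=g(1)=1/e$, we have
\[
\|f(v)\|\geq N_0\bigl(f(v)\bigr)^{1/2}\geq\frac1{e\sqrt5}\geq\frac17.
\]
Put $C_0=\bigl(B(0)/(1-2^{-\theta})+2\bigr)^{1/2}$, which depends only on $\theta$. From \eqref{eq:ranges}, (i), (ii), and (iv), we get
\begin{equation}\label{eq:bounds}
\|f_H(v)\|\leq C_0,\qquad\sum_{k>k_1}4^{-\theta k}N_k\bigl(f_H(v)\bigr)\leq2a^2\qquad\bigl(v\in G,\ H\in\{g,h\}\bigr).
\end{equation}

\noindent\emph{Step 5. The two relations.} Consider
\[
z'=z_g-az_h=e^{-b\nu}g(1+a+a\ell)\qquad\text{and}\qquad f'=f_g-af_h.
\]
Fix $\gamma\in\F$. By Lemma~\ref{lem:free}.c, the equality $z_g(\gamma s_{ij})=z'(\gamma)$ fails for a proportion at most $1/D$ of the pairs $(i,j)$. Likewise, $z_g(\gamma s_{ij}^{-1}s_{ij'})=e^{-b}z'(\gamma)$ fails for a proportion at most $2/D$ of the triples $(i,j,j')$. Both $z_g$ and $z'$ take values in $[0,1]$, so
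\[
\Bigl|\frac1{D^2}\sum_{i,j}z_g(\gamma s_{ij})-z'(\gamma)\Bigr|\leq\frac1D,\qquad
\Bigl|\frac1{D^3}\sum_{i,j,j'}z_g\bigl(\gamma s_{ij}^{-1}s_{ij'}\bigr)-e^{-b}z'(\gamma)\Bigr|\leq\frac2D.
\]
Truncating $z_g$ and $z_h$ at radius $R$ changes each left-hand side by at most $3\eta\leq3/D$.

Now fix $v\in G$, and let $\varphi\in\R^G$ be either $Pf(v)-f'(v)$ or $Sf(v)-e^{-b}f'(v)$. Lemma~\ref{lem:lift}.b, applied to $u=w^{-1}v$, shows that $|\varphi(w)|\leq5/D$ for every $w\in G$. By \eqref{eq:trivial} and (iii),
\[
\sum_{k\leq k_1}4^{-\theta k}N_k(\varphi)\leq\frac{25\cdot2^{k_1+1}}{D^2}\leq a^2.
\]
On the other hand, $\varphi$ is a linear combination of vectors of the form $f_H(v')$, and the moduli of the coefficients add up to at most $3$. So \eqref{eq:bounds} and the triangle inequality give
\[
\sum_{k>k_1}4^{-\theta k}N_k(\varphi)\leq18a^2.
\]
Therefore, $\|\varphi\|\leq5a$. Finally, $\|f(v)-f'(v)\|=a\|f_h(v)\|\leq C_0a$, and the proposition holds with $C_\theta=C_0+5$.
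\end{proof}

It only remains to put the finite-dimensional pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a sequence $(\theta_n)$ in $(0,1)$ which tends to zero and satisfies $4^{\theta_n}\leq1+\eps$. Let $a_n$, $G_n$, $E_n$, and $f_n$ be given by Proposition~\ref{prop:blocks} for $\theta_n$ and $\Lambda_n=nC_{\theta_n}$. The space
\[
Z=\Bigl[\bigoplus_{n\in\N}E_n\Bigr]_{\ell_2}
\]
satisfies $\CNJ(Z)\leq1+\eps<2$, so it is superreflexive.

Suppose that $X$ has the gap property with constant $C$ and that every $E_n$ is $M$-isomorphic to a subspace of $X$. We apply Lemma~\ref{lem:isomorphic} to $f_n$ with $\lambda=e^{-\Lambda_na_n}$. Since $\Lambda_na_n\leq1$, we have $1-\lambda\geq\Lambda_na_n/2$, and so
\[
\frac{\Lambda_na_n}{14}\leq(1-\lambda)\|f_n\|_2\leq2CM\,C_{\theta_n}a_n.
\]
This means that $n\leq28CM$ for every $n\in\N$, which is absurd. The last assertion of the theorem now follows from Theorem~\ref{thm:gap}.
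\end{proof}

\section{Further consequences}

Throughout this section, $Z$ is the space constructed in the proof of Theorem~\ref{thm:main}. We first observe that its type and cotype indices are those of a Hilbert space.

\begin{remark}
{\slshape The space $Z$ has type $p$ for every $p<2$ and cotype $q$ for every $q>2$.} Indeed, if $\CNJ(Y)\leq4^\theta$ and $N$ is a power of two, then induction gives
\[
N^{-2\theta}\sum_{i=1}^N\|y_i\|^2\leq\E\Bigl\|\sum_{i=1}^N\eps_iy_i\Bigr\|^2\leq N^{2\theta}\sum_{i=1}^N\|y_i\|^2\qquad(y_1,\ldots,y_N\in Y),
\]
where the $\eps_i$ are independent random signs. Grouping the vectors according to the dyadic size of their norms, one gets that $Y$ has type $p$ when $1/p>1/2+\theta$ and cotype $q$ when $1/q<1/2-\theta$ (see also \cite{KT}). Since $\theta_n\to0$, for each $\theta>0$ this applies to a finite-codimensional subspace of $Z$.
\end{remark}

Next, both hypotheses on the larger space can be weakened, and quotients can be excluded at the same time.

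\begin{corollary}\label{cor:convex}
The separable superreflexive space $Z\oplus_2Z^*$ is isomorphic neither to a subspace nor to a quotient of any convex-transitive Banach space which is Asplund or has the Radon-Nikod\'ym property. For subspaces, the same is true of $Z$ itself. In particular, $Z$ does not embed into any reflexive transitive space.
\end{corollary}

\begin{proof}
Let $X$ be such a convex-transitive space. By Proposition~\ref{prop:known}, both $X$ and $X^*$ are almost transitive and superreflexive, so neither of them contains an isomorphic copy of $Z$. If $Z\oplus_2Z^*$ were isomorphic to a quotient of $X$, then its dual $Z^*\oplus_2Z$ would embed into $X^*$.
\end{proof}

Nor does it help to replace isometries by almost isometries. Following J.~Talponen \cite{Talponen}, a space $X$ is \emph{asymptotically transitive} if for all $x,y\in S_X$ and $\delta>0$ there is an automorphism $T$ of $X$ with $Tx=y$ and $\max\{\|T\|,\|T^{-1}\|\}\leq1+\delta$.

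\begin{corollary}
Every superreflexive Banach space with an almost transitive ultrapower has the gap property. In particular, $Z$ does not embed into any asymptotically transitive superreflexive space.
\end{corollary}

\begin{proof}
An ultrapower of a superreflexive space $X$ is superreflexive and contains $X$ isometrically, so the first assertion follows from Theorem~\ref{thm:gap}. If $X$ is asymptotically transitive, then its ultrapower along a free ultrafilter on $\N$ is transitive, as one sees by taking ultraproducts of automorphisms as above with $\delta=1/n$ (see \cite[Section~1.8]{CFR}).
\end{proof}

\begin{remark}\label{rem:complex}
The answer is also negative for complex scalars. A complexification of $Z$ is superreflexive and contains $Z$ as a real subspace, while the real space underlying a complex almost transitive superreflexive space is again almost transitive and superreflexive.
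\end{remark}

\begin{remark-final}
Our argument treats subspaces and, by duality, quotients, but not the two operations combined. We do not know whether every superreflexive space is isomorphic to a subspace of a quotient of an almost transitive superreflexive space. Nor do we know whether every superreflexive space with the gap property embeds into an almost transitive superreflexive space.
\end{remark-final}

\end{document}
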